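# Wavenumber-robust two-level Schwarz methods for Maxwell's equations, with coarse spaces of optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a two-level Schwarz preconditioner for edge-element discretizations of the time-harmonic Maxwell equations. Its contraction factor is independent of the wavenumber $k$, the mesh size and the subdomain size $H\ge C/k$. No absorption is needed, and the coefficients may be rough and anisotropic. The coarse space always has dimension $O(k^3)$. Its dimension is $O(k^2H^{-1}\log k)$ for polynomially stable problems and $O(k^2H^{-1})$ for locally nontrapping ones. For the homogeneous model problem we show that no two-level method can do better than $k^2H^{-1}$. For the Helmholtz equation in $d$ dimensions, the same proofs give the sharp order $k^{d-1}H^{-1}$.

## 1. Introduction

We answer two questions.

1. Is there a two-level Schwarz method for the high-frequency Maxwell equations, without absorption, that has $k$-independent convergence and a coarse space of controlled size?
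2. How small can the coarse space of such a method be?

### Previous results

**Maxwell's equations.** Gopalakrishnan and Pasciak [2] proved convergence at fixed frequency for sufficiently fine coarse meshes. Bonazzoli, Dolean, Graham, Spence and Tournier [3] obtained $k$-independent convergence with $O(k^3)$ coarse unknowns, but with absorption of order $k^2$. They described the design of coarse spaces as a largely open problem.

Li and Hu [4] proved robustness for constant coefficients and milder absorption, with a coarse space determined by an eigenvalue tolerance. A hybrid Schwarz method for Maxwell's equations at large wavenumber is listed as a question for further work in the October 2026 paper [5]. Related work treats multiscale discretizations [6–8] and one-level methods [9].

**The Helmholtz equation.** Lu, Xu, Zheng and Zou [1] obtained robustness without absorption using $O(k^d)$ coarse functions built by localized orthogonal decomposition (LOD) [22]. Other two-level theories appear in [5, 10–15]. To my knowledge, the proved bounds on the coarse dimension are all of order $k^d$ or larger (compare the discussion in [16]), and the optimal order was not known.

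**Counting local solutions.** Surface-type counts of wave fields are familiar in homogeneous media; see [19]. For rough coefficients, the sharp local approximation rate was recently obtained in the coercive scalar case $k=0$; see [17] and the references there. The proof in [17] uses coercivity to control the interior energy by the energy in a shell. That step is not available for waves.

### What is new

- Theorem 1 answers the first question, for $L^\infty$ coefficients on Lipschitz polyhedra.
- Theorems 1 and 2 answer the second question. The optimal coarse dimension for the model problem has order $k^2/H$ (Corollary 3). This is $o(k^3)$ whenever $kH\to\infty$.
- Theorem 7 shows that a locally nontrapping subdomain carries only $O((kH)^2)$ significant local solutions, even with rough coefficients.
- Section 8 gives the Helmholtz versions. They improve $O(k^d)$ to the sharp $O(k^{d-1}/H)$.

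### The idea

We take the key idea of [1]. One-level Schwarz is effective on the kernel of a suitable family of local functionals. An LOD coarse solve puts the error almost in that kernel, and logarithmically many oversampling layers compensate for the global stability constant.

In [1] the functionals are local averages on a wavelength-scale mesh. We use instead the local eigenproblem of Babuška and Lipton [20], truncated at a *fixed* tolerance. The main work is to count its eigenvalues. We localize by truncating an iteration, as in [21].

## 2. Setting and results

### 2.1 The discrete problem

Let $\Omega\subset\mathbb R^3$ be a Lipschitz polyhedral domain of diameter $1$, and let $k\ge2$. Split $\partial\Omega$ into $\Gamma_D$ and $\Gamma_I$, each a possibly empty union of connected components. With $\langle\cdot,\cdot\rangle$ denoting $L^2$ products, set
$$
a(u,v)=\langle \nu\operatorname{curl}u,\operatorname{curl}v\rangle-k^2\langle\varepsilon u,v\rangle-ik\langle\lambda u_T,v_T\rangle_{\Gamma_I}.
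$$
Here $\varepsilon,\nu\in L^\infty(\Omega;\mathbb C^{3\times3})$ have uniformly positive definite Hermitian parts. The function $\lambda\in L^\infty(\Gamma_I;\mathbb R)$ is uniformly positive. Real $\varepsilon,\nu$ give the case without absorption.

Let $V$ be the Nédélec space of the first kind, of fixed order $p\ge1$, with zero tangential trace on $\Gamma_D$. It is defined on a shape-regular tetrahedral mesh $\mathcal T_h$, and $r_h$ is its canonical interpolant.

We assume that $\mathcal T_h$ refines, or equals, a shape-regular quasi-uniform mesh $\mathcal T_\eta$ of size $\eta$ with
$$\kappa/4\le k\eta\le\kappa.$$
The small constant $\kappa$ is fixed in Lemma 4. The mesh $\mathcal T_\eta$ is used only in the proofs.

Unless stated otherwise, constants in $\lesssim$, $C$ and $c$ depend only on $\Omega$, $p$, the coefficient bounds and the mesh regularity.

Let $(\cdot,\cdot)$ be the inner product of the energy norm
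$$
\|u\|^2=\|\operatorname{curl}u\|_{L^2}^2+k^2\|u\|_{L^2}^2+k\|u_T\|_{L^2(\Gamma_I)}^2 .
$$
Let $V'$ be the space of antilinear functionals on $V$, with dual norm $\|\cdot\|_*$. Put $Au=a(u,\cdot)$. We assume that $A$ is invertible and write
$$\Lambda=\|A^{-1}\|\gtrsim1 .$$
A dagger marks the corresponding object for the adjoint form $a^\dagger(u,v)=\overline{a(v,u)}$. In particular $\|(A^\dagger)^{-1}\|=\Lambda$.

**Local notation.** An element $K\in\mathcal T_h$ is an *element of* $S\subset\mathbb R^3$ if its barycentre $x_K$ lies in $S$.

- $(\cdot,\cdot)_S$ and $\|\cdot\|_S^2$ are the sums of the energy contributions of the elements of $S$.
- $V(S)$ consists of the fields in $V$ that vanish on all other elements.
- $S^t=\{x:\operatorname{dist}_\infty(x,S)<t\}$ for $t>0$, and $S^0=S$.
- A field $u\in V$ is a *solution in $S$* if $a(u,v)=0$ for all $v\in V(S)$. This depends only on the values of $u$ on the elements of $S$.

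### 2.2 The one-level method

Let $8/k\le H\le1$. For $x_j\in\frac H2\mathbb Z^3$ put $Q_j(r)=x_j+(-r,r)^3$. Keep the $O(H^{-3})$ indices for which $Q_j(H/2)$ meets $\Omega$.

Let $\chi_j$ be the trilinear hat functions of this grid, and put $X_ju=r_h(\chi_ju)$. Then $\sum_jX_j=I$.

A *local solver* is a linear map $G_j:V'\to V$ with three properties:

- **(G1)** $a(G_jf,v)=f(v)$ for all $v\in V(Q_j(2H))$.
- **(G2)** $G_jf=0$ if $f$ vanishes on $V(Q_j(3H))$.
- **(G3)** $\|G_jAu\|_{Q_j(2H)}\le\beta\|u\|_{Q_j(3H)}$ for all $u\in V$.

Only the values of $G_jf$ on the elements of $Q_j(2H)$ are used. Local fields are extended to $\Omega$ by setting the remaining degrees of freedom to zero.

*Local solvers with $\beta=1$ always exist.* Let $G_jf$ minimize $\|\cdot\|_{Q_j(2H)}$ subject to (G1). This is a sparse local saddle-point problem. When $f=Au$, the field $u$ satisfies the constraint, which gives both solvability and (G3). Remark 9 covers the usual impedance and PML solvers.

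Fix local solvers for $a$ and $a^\dagger$. The one-level restricted additive Schwarz preconditioner is
$$M_1=\sum_jX_jG_j.$$

Finally, let $\gamma_j$ be the smallest number $\ge1$ such that
$$
\|w\|\le\gamma_j\,kH\,\min\{\|Aw\|_*,\|A^\dagger w\|_*\}\qquad\text{for all }w\in V(Q_j(2H)).\tag{1}
$$
Always $\gamma_j\le\max\{1,\Lambda/(kH)\}$. We call the problem *locally nontrapping* if the $\gamma_j$ are uniformly bounded. Section 7 verifies this for homogeneous media.

### 2.3 Main results

**Theorem 1.** Fix $q\in(0,1)$ and $\beta$. There is $C=C(q,\beta)$ such that, for $C/k\le H\le1$, the coarse solver $M_0$ of Section 5 gives a hybrid preconditioner $M=M_0+M_1(I-AM_0)$ with
$$\|I-MA\|\le q .$$
The coarse matrix is Hermitian positive definite, of size
$$
n_0\le C(kH)^2\sum_j\min\{kH,\log(2+\gamma_j)\}.\tag{2}
$$
The coarse basis functions are computed from subdomain problems, and their supports have diameter at most $CH\log(2+\Lambda)$. In particular:

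- (a) $n_0=O(k^3)$ in all cases.
- (b) $n_0=O(k^2H^{-1}\log k)$ if $\Lambda\le k^N$ for a fixed $N$.
- (c) $n_0=O(k^2H^{-1})$ if the problem is locally nontrapping.

Suppose that the hypotheses of both (b) and (c) hold, and that $kH\ge C'\log k\,\log\log k$ for a large enough constant $C'$. Then the same contraction can also be achieved with supports of diameter $O(H)$ and $n_0=O(k^2H^{-1}\log\log k)$.

It follows that the stationary iteration, and GMRES in the energy inner product, converge at rate at most $q$.

For the lower bound, say that a linear map $M_{\rm loc}:V'\to V$ has *range $D$* if, for every set $S$,
$$f|_{V(S^D)}=0\quad\Longrightarrow\quad\|M_{\rm loc}f\|_S=0.$$
By (G2), $M_1$ has range $4H$.

Additive, hybrid and balancing two-level preconditioners with subdomains of size $H$ all have the form $M_{\rm loc}+M_c$. Here $M_{\rm loc}$ has range $O(H)$, and the rank of $M_c$ is at most a fixed multiple of the coarse dimension. For example, our preconditioner is $M_1+(I-M_1A)M_0$.

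**Theorem 2.** There are $c,c_0>0$ with the following property. Suppose that $\varepsilon=\nu=I$ on an axis-parallel open cube $\Omega_0\subset\Omega$ of side $b$, and that $\Lambda(kh)^p\le c$. Let $M=M_{\rm loc}+M_c$, where $M_{\rm loc}$ has range $D\ge1/k$ and $\operatorname{rank}M_c\le n$. Let $s\ge1$ be an integer with
$$10sD\le b,\qquad n<c\,\frac{k^2b^3}{s^2D}.$$
Then there is $f\ne0$ such that
$$
\|A^{-1}f-x\|\ge c_0\|A^{-1}f\|\quad\text{for all }x\in\operatorname{span}\{(MA)^iMf:0\le i<s\}.
$$

This theorem places no restriction on the transmission conditions, the coarse space or the Krylov method.

**Corollary 3.** Let $\Omega$ be convex, $\Gamma_I=\partial\Omega$, $\varepsilon=\nu=I$ and $\lambda=1$. Let $C/k\le H\le c$, and let $h$ be sufficiently small, depending on $k$ and $H$. Let $n_*$ be the least rank of $M_c$ among all $M=M_{\rm loc}+M_c$ such that $M_{\rm loc}$ has range $4H$ and $\|I-MA\|\le\frac12$. Then
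$$c\,k^2/H\le n_*\le C\,k^2/H .$$

**Scaling convention.** In the proofs we dilate space by the factor $k$. This multiplies $a$ and $\|\cdot\|^2$ by the same factor and turns the wavenumber into $1$. The subdomain size becomes
$$R=kH.$$
The letters $h,\eta,D$ then denote the dilated lengths. The numbers $\Lambda,\gamma_j,\beta$ do not change.

## 3. Three lemmas

All statements in this section hold for $a^\dagger$ as well as for $a$.

We use two published results.

**(S)** Schöberl [23, Theorem 1]. There is a linear map $\Pi$ from $H(\operatorname{curl})$ fields with zero tangential trace on $\Gamma_D$ into the lowest-order Nédélec space on $\mathcal T_\eta$, preserving that boundary condition. It satisfies $u-\Pi u=\nabla\varphi+z$, where $\varphi\in H^1$ and $z\in (H^1)^3$ vanish on $\Gamma_D$, and
$$
\eta^{-1}\|z\|_{L^2(T)}+\|\nabla z\|_{L^2(T)}\lesssim\|\operatorname{curl}u\|_{L^2(\omega_T)},\qquad T\in\mathcal T_\eta .
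$$
The patch $\omega_T$ consists of a fixed number of element layers around $T$.

**(N)** [24, Lemma 5.38 and Theorem 5.41], [25]. If $z\in H^1(\Omega)^3$ vanishes on $\Gamma_D$ and $\operatorname{curl}z\in\operatorname{curl}V$, then $r_hz\in V$ is well defined. Moreover,
$$\operatorname{curl}r_hz=\operatorname{curl}z,\qquad\|z-r_hz\|_{L^2(K)}\lesssim h_K\|\nabla z\|_{L^2(K)}.$$

Define $Bu=\operatorname{curl}\Pi u$. It is a constant vector on each $T\in\mathcal T_\eta$. Since $Bu=\operatorname{curl}u-\operatorname{curl}z$, (S) gives
$$\|Bu\|_{L^2(T)}\lesssim\|u\|_{\omega_T}.\tag{3}$$

The next lemma replaces the coercivity on the interpolation kernel used in [1]. Its proof uses the standard device of reversing the sign of the gradient part of a field.

**Lemma 4.** If $\kappa$ is small enough, then
$$\|u\|\lesssim\|Au\|_*+\|Bu\|_{L^2}\qquad\text{for all }u\in V.$$

*Proof.* Take $z$ from (S). The meshes are nested, so $u-\Pi u\in V$ and (N) applies. The field $z_h=r_hz$ satisfies
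$$\operatorname{curl}z_h=\operatorname{curl}u-Bu,\qquad\|z_h\|_{L^2}\lesssim\eta\|u\|.$$

Let $z_K$ be the mean of $z$ on $K$. Apply the trace inequality to $z-z_K$ and the inverse trace inequality to $z_h-z_K$. This gives
$$\|z-z_h\|_{L^2(\partial K)}\lesssim h_K^{1/2}\|\nabla z\|_{L^2(K)}.$$
Also $\|z\|^2_{L^2(\partial T)}\lesssim\eta^{-1}\|z\|_{L^2(T)}^2+\eta\|\nabla z\|_{L^2(T)}^2$. Summing these bounds,
$$\|(z_h)_T\|_{L^2(\Gamma_I)}\lesssim\eta^{1/2}\|u\|.$$

Put $v=2z_h-u$. Then $\|v\|\lesssim\|u\|$ and
$$
a(u,v)=\mathcal E-2\langle\nu\operatorname{curl}u,Bu\rangle-2\langle\varepsilon u,z_h\rangle-2i\langle\lambda u_T,(z_h)_T\rangle_{\Gamma_I},
$$
where
$$\mathcal E=\langle\nu\operatorname{curl}u,\operatorname{curl}u\rangle+\langle\varepsilon u,u\rangle+i\langle\lambda u_T,u_T\rangle_{\Gamma_I}.$$
The real part of $\mathcal E$ controls the two volume terms of $\|u\|^2$. The imaginary part then controls the boundary term, because $\lambda$ has one sign. Hence
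$$
\|u\|^2\lesssim|\mathcal E|\lesssim\big(\|Au\|_*+\|Bu\|_{L^2}\big)\|u\|+\eta^{1/2}\|u\|^2 .
$$
The constants do not depend on $\eta\le1$, so the last term is absorbed when $\kappa$ is small. The adjoint form has coefficients $\nu^*,\varepsilon^*,-\lambda$, and the same proof applies. ∎

Fix such a $\kappa$, small enough that also $\operatorname{diam}\omega_T\le1$ for all $T$. Each $T$ now has volume $\gtrsim1$.

**Lemma 5.** Let $\chi:\mathbb R^3\to[0,1]$ have Lipschitz constant at most $\delta^{-1}\le1$. Put $Xu=r_h(\chi u)\in V$ for $u\in V$. Then $Xu|_K$ depends only on $\chi|_K$ and $u|_K$, and equals $\chi u$ if $\chi$ is constant on $K$. Moreover,
$$\|Xu-\chi(x_K)u\|_K\lesssim\delta^{-1}\|u\|_K,\qquad\|Xu\|_K\lesssim\|u\|_K.\tag{4}$$
If every element on which $\chi$ is not constant is an element of $S$, then
$$|a(Xu,v)-a(u,Xv)|\lesssim\delta^{-1}\|u\|_S\|v\|_S.\tag{5}$$

*Proof.* The field $\chi u$ is tangentially continuous and piecewise Lipschitz. So its interpolant is defined elementwise and lies in $V$.

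Put $\psi=\chi-\chi(x_K)$, so that $|\psi|\le h_K/\delta$ on $K$. The degrees of freedom are bounded in the maximum norm. Scaling and norm equivalence for polynomials therefore give
$$\|r_h(\psi u)\|_{L^2(K)}\lesssim h_K\delta^{-1}\|u\|_{L^2(K)}.$$
By the inverse inequality, the curl of $r_h(\psi u)$ has norm $\lesssim\delta^{-1}\|u\|_{L^2(K)}$.

On a face $F$, the tangential trace of $r_h(\psi u)$ is the two-dimensional interpolant of $\psi u_T$. By the same scaling argument, its norm is $\lesssim h_K\delta^{-1}\|u_T\|_{L^2(F)}$. This proves (4).

The contribution of $K$ to the left side of (5) is
$$a_K(Xu-\chi(x_K)u,\,v)-a_K(u,\,Xv-\chi(x_K)v).$$
It vanishes when $\chi$ is constant on $K$. Now apply (4) and sum. ∎

**Lemma 6.** Let $u$ be a solution in $S^t$, and suppose that $Bu=0$ on every $T\in\mathcal T_\eta$ that meets $S^t$. Then
$$\|u\|_S\le Ce^{-ct}\|u\|_{S^t}.$$

*Proof.* First let $t=\delta+2$ with $\delta\ge1$. Choose $\chi$ equal to $1$ on $S^1$ and to $0$ outside $S^{1+\delta}$, with Lipschitz constant $\delta^{-1}$.

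For $v\in V$ we have $Xv\in V(S^t)$, so $a(u,Xv)=0$. By (5),
$$\|AXu\|_*\lesssim\delta^{-1}\|u\|_{S^t}.$$

If $\chi$ vanishes on $\omega_T$, then $BXu=0$ on $T$ by (3). Otherwise $\omega_T\subset S^t$, and $Bu=0$ on $T$. For any $y\in T$, (3) and (4) then give
$$
\|BXu\|_{L^2(T)}=\|B(Xu-\chi(y)u)\|_{L^2(T)}\lesssim\delta^{-1}\|u\|_{\omega_T}.
$$
Sum over $T$ and apply Lemma 4:
$$\|u\|_S\le\|Xu\|\le C\delta^{-1}\|u\|_{S^{\delta+2}}.$$

Fix $\delta$ so that $C\delta^{-1}\le\frac12$. For general $t$, apply this estimate $\lfloor t/(\delta+2)\rfloor$ times to successive neighbourhoods of $S$. ∎

## 4. Counting local waves

Fix $j$, and write $Q(r)=Q_j(r)$ and $\gamma=\gamma_j$. Let $\mathcal H_j$ be the space of solutions in $Q(2R)$, restricted to the elements of $Q(2R)$. Consider the eigenproblem
$$
(\phi,v)_{Q(R)}=\sigma^2(\phi,v)_{Q(2R)}\qquad\text{for all }v\in\mathcal H_j.\tag{6}
$$
Let $n_j(\theta)$ be the number of eigenvalues with $\sigma>\theta$, counted with multiplicity.

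**Theorem 7.** Let $0<\theta\le\frac12$ and $\ell=\lceil\log(1/\theta)\rceil$.

1. If $R\ge C\ell$, then $n_j(\theta)\le CR^3$.
2. If $R\ge C\ell\log(2+\gamma\ell)$, then $n_j(\theta)\le CR^2\log(2+\gamma\ell)$.

The same bounds hold for the adjoint problem.

In part 2 we write the interior energy of a solution as a flux through a thin shell. The stability constant costs a factor $\gamma R$. For fixed $\theta$, we recover the factor $R$ by using about $R$ disjoint shells and summing traces.

*Proof.* Let $U$ be the span of the eigenfunctions with $\sigma>\theta$, and let $n=\dim U$. Every nonzero $u\in U$ satisfies
$$\|u\|_{Q(R)}>\theta\|u\|_{Q(2R)}.\tag{7}$$

*Part 1.* Require $Bu=0$ on every $T$ meeting $Q(2R)$. These are $O(R^3)$ linear conditions. Under them, Lemma 6 gives
$$\|u\|_{Q(R)}\le Ce^{-cR}\|u\|_{Q(2R)}\le\theta\|u\|_{Q(2R)}.$$
By (7), no nonzero $u\in U$ satisfies the conditions. Hence $n\lesssim R^3$.

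*Part 2, step 1: bounded growth across an annulus.* This step is a determinant argument of the kind used in [17, 18].

For $0\le i\le\ell$, let $\mathsf G_i$ be the Gram matrix of $(\cdot,\cdot)_{Q(R+iR/\ell)}$ in a fixed basis of $U$. By (7), $\det\mathsf G_\ell/\det\mathsf G_0\le e^{2\ell n}$. So some $i$ has $\det\mathsf G_{i+1}/\det\mathsf G_i\le e^{2n}$.

All eigenvalues of $\mathsf G_i^{-1}\mathsf G_{i+1}$ are at least $1$, so at most $n/2$ of them exceed $e^4$. Put $r=R+iR/\ell$. There is then a subspace $U'\subset U$ of dimension $n'\ge n/2$ on which
$$\|u\|_{Q(r+R/\ell)}^2\le e^4\|u\|_{Q(r)}^2.\tag{8}$$

*Step 2: dual fields.* Define $\mathcal A:V(Q(2R))\to V$ by $(\mathcal Aw,v)=a(w,v)$. By (1), $\mathcal A$ is bounded below by $(\gamma R)^{-1}$. So its Hilbert adjoint has a linear right inverse of norm at most $\gamma R$.

Hence there is a linear map $u\mapsto v_u$ from $U'$ to $V$ such that
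$$
a(w,v_u)=(w,u)_{Q(r)}\ \ \text{for all }w\in V(Q(2R)),\qquad\|v_u\|\le\gamma R\|u\|_{Q(r)}.\tag{9}
$$

*Step 3: flux through each shell.* Let $1\le t\le R/(5\ell)$, to be chosen below. Put
$$J=\Big\lfloor\frac{R}{5\ell t}\Big\rfloor\ge\frac R{10\ell t}.$$
For $0\le s<J$ put
$$
r_s=r+5ts,\qquad\Sigma_s=Q(r_s+5t)\setminus Q(r_s),\qquad S_s=Q(r_s+4t)\setminus Q(r_s+t).
$$
The shells $\Sigma_s$ are disjoint and lie in $Q(r+R/\ell)$. Also $S_s^t\subset\Sigma_s$.

Let $Y_s$ be the operator of Lemma 5 for a $1$-Lipschitz cutoff equal to $1$ on $Q(r_s+2t)$ and to $0$ outside $Q(r_s+3t)$. It maps $V$ into $V(Q(2R))$ and is the identity on the elements of $Q(r)$. The cutoff is non-constant only on elements of $S_s$.

For $u\in U'$ we have $a(u,Y_sv_u)=0$. Therefore (9) and (5) give
$$
\|u\|^2_{Q(r)}=a(Y_su,v_u)-a(u,Y_sv_u)\lesssim\|u\|_{S_s}\|v_u\|_{S_s}.\tag{10}
$$

Let $N_s\subset U'$ be the subspace on which $Bu=0$ on every $T$ meeting $\Sigma_s$. Counting these $T$ by volume,
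$$\dim N_s\ge n'-C_1R^2t.$$
Define nonnegative Hermitian forms on $U'$ by
$$\mathfrak q_s(u)=\|u\|_{\Sigma_s}^2+(\gamma R)^{-2}\|v_u\|_{\Sigma_s}^2 .$$
By (10) and Lemma 6,
$$\|u\|_{Q(r)}^2\le C_2\,\gamma R\,e^{-ct}\,\mathfrak q_s(u)\qquad\text{for }u\in N_s.\tag{11}$$

*Step 4: traces.* Take traces on $U'$ with respect to $(\cdot,\cdot)_{Q(r)}$. The shells are disjoint, so (8) and (9) give
$$\sum_s\operatorname{tr}\mathfrak q_s\le(e^4+1)n'.$$
For a lower bound, compute $\operatorname{tr}\mathfrak q_s$ in an orthonormal basis that extends one of $N_s$, and use (11). This yields
$$
(e^4+1)n'\ \ge\ J\,(n'-C_1R^2t)_+\,\frac{e^{ct}}{C_2\gamma R}\ \ge\ (n'-C_1R^2t)_+\,\frac{e^{ct}}{10C_2\gamma\ell t}.
$$

Choose $t=C_3\log(2+\gamma\ell)$, with $C_3\ge1$ so large that the last fraction is at least $2(e^4+1)$. The hypothesis on $R$ ensures $t\le R/(5\ell)$. We get $n'\ge2(n'-C_1R^2t)$. Thus $n\le2n'\le4C_1R^2t$. ∎

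For fixed $\theta$ and $R\ge C_\theta$, the two parts combine to give
$$n_j(\theta)\le C_\theta R^2\min\{R,\log(2+\gamma_j)\}.\tag{12}$$
Indeed, if the hypothesis of part 2 fails, then $R\le C_\theta\log(2+\gamma_j)$ and part 1 suffices.

## 5. The coarse solver and the proof of Theorem 1

The construction has two parameters: a tolerance $\theta$ and a number of layers $m\ge1$.

### 5.1 Splitting the one-level error

Let $E_ju$ be the restriction of $u-G_jAu$ to the elements of $Q_j(2R)$. By (G1) and (G3),
$$E_ju\in\mathcal H_j,\qquad\|E_ju\|_{Q_j(2R)}\le(1+\beta)\|u\|_{Q_j(3R)}.$$

Let $\phi_{ji}$, for $1\le i\le n_j(\theta)$, be the eigenfunctions of (6) with $\sigma>\theta$, orthonormal in $(\cdot,\cdot)_{Q_j(2R)}$. Let $\pi_j$ be the orthogonal projection of $\mathcal H_j$ onto their span. Then
$$\|(I-\pi_j)w\|_{Q_j(R)}\le\theta\|w\|_{Q_j(2R)}\qquad\text{for }w\in\mathcal H_j.$$

Since $\sum_jX_j=I$,
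$$
I-M_1A=F+\Theta,\qquad F=\sum_jX_j\pi_jE_j,\qquad\Theta=\sum_jX_j(I-\pi_j)E_j .
$$
By Lemma 5, $X_jw\in V(Q_j(R))$ and $\|X_jw\|\lesssim\|w\|_{Q_j(R)}$. The cubes have bounded overlap, so
$$\|F\|\lesssim1+\beta,\qquad\|\Theta\|\le\tau:=C(1+\beta)\theta.\tag{13}$$
The same construction for $a^\dagger$ gives $I-M_1^\dagger A^\dagger=F^\dagger+\Theta^\dagger$, with the same bounds.

Thus, for small $\theta$, the one-level method contracts on $\ker F$. This space plays the role of the interpolation kernel in [1].

### 5.2 The test space

Define $g_{ji}\in V'$ by $g_{ji}(v)=(\phi_{ji},E_jv)_{Q_j(2R)}$. Put
$$
Z_0=\operatorname{span}\{X_j\phi^\dagger_{ji}\}+\operatorname{span}\{M_1^\dagger g_{ji}\},\qquad
Z=\Big(\sum_{l=0}^{m-1}(\Theta^\dagger)^l\Big)Z_0 .
$$
Then
$$n_0:=\dim Z\le\sum_j\big(n_j(\theta)+n_j^\dagger(\theta)\big).\tag{14}$$

**Lemma 8.** If $e\in V$ satisfies $a(e,z)=0$ for all $z\in Z$, then
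$$\|Fe\|\lesssim(1+\beta)\Lambda\tau^m\|e\|.$$

*Proof.* Put $g(v)=(Fe,Fv)$. Expanding $Fv$ shows that
$$g=\sum_{j,i}(Fe,X_j\phi_{ji})\,g_{ji}.$$
Let $z=(A^\dagger)^{-1}g$. Then
$$a(e,z)=\|Fe\|^2,\qquad\|z\|\le\Lambda\|F\|\,\|Fe\|.$$
The adjoint splitting gives
$$(I-\Theta^\dagger)z=M_1^\dagger g+F^\dagger z\in Z_0 .$$
Applying $\sum_{l<m}(\Theta^\dagger)^l$ shows that $z-(\Theta^\dagger)^mz\in Z$. Hence
$$
\|Fe\|^2=a\big(e,(\Theta^\dagger)^mz\big)\lesssim\tau^m\Lambda\|F\|\,\|Fe\|\,\|e\| .
$$
Now use (13). ∎

### 5.3 The trial space and the coarse problem

We choose the trial space in the manner of $LL^*$ methods [28]. For $y\in V$ define $L_jy\in V(Q_j(R))$ by the positive definite local problem
$$(v,L_jy)=a(v,y)\qquad\text{for all }v\in V(Q_j(R)).$$
Put $L=\sum_jL_j$ and $[y]^2=\sum_j\|L_jy\|^2$. Bounded overlap gives
$$
\|Ly\|\lesssim[y],\qquad|a(u,y)|=\Big|\sum_j(X_ju,L_jy)\Big|\lesssim\|u\|\,[y].\tag{15}
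$$
Since $A$ is invertible, the second bound shows that $[\cdot]$ is a norm.

The coarse solver is the Petrov–Galerkin method with trial space $LZ$ and test space $Z$. Thus $M_0f=Ly$, where $y\in Z$ solves
$$a(Ly,z)=f(z)\qquad\text{for all }z\in Z.$$
Because $a(Ly,z)=\sum_j(L_jy,L_jz)$, the coarse matrix is Hermitian positive definite.

If $f=Au$, take $z=y$. By (15), $[y]^2=a(u,y)\lesssim\|u\|[y]$. Therefore
$$\|M_0A\|\lesssim1.\tag{16}$$

### 5.4 Proof of Theorem 1

*Contraction.* Given $u\in V$, put $e=(I-M_0A)u$. Then $\|e\|\lesssim\|u\|$ by (16), and $a(e,z)=0$ for all $z\in Z$. Moreover,
$$(I-MA)u=(I-M_1A)e=Fe+\Theta e.$$
Lemma 8 and (13) give
$$\|I-MA\|\le C_4\big(\tau+(1+\beta)\Lambda\tau^m\big).\tag{17}$$
Choose $\theta=\theta(q,\beta)\le\frac12$ so that $\tau\le\min\{\frac12,\frac q{2C_4}\}$. Then choose $m=O(\log(2+\Lambda))$ so that the second term of (17) is at most $q/2$.

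*Dimension.* Estimate (2) follows from (12) and (14). There are $O(H^{-3})$ subdomains, which gives (a), (b) and (c).

*Supports.* We have $X_j\phi_{ji}^\dagger\in V(Q_j(R))$. The functional $g_{ji}$ vanishes on $V(Q_l(3R))$ unless $Q_l(3R)$ meets $Q_j(3R)$. By (G2), $M_1^\dagger g_{ji}\in V(Q_j(7R))$.

For any set $S$, the map $\Theta^\dagger$ sends $V(S)$ into $V(S^{4R})$, and $L$ sends $V(S)$ into $V(S^{2R})$. So each generator of $Z$ or $LZ$ lies in some $V(Q_j((4m+5)R))$. Discarding linearly dependent generators leaves a basis with the stated supports.

*The last assertion.* Take $m=1$ and $\theta=c(q,\beta)k^{-N}$ in (17). Then $\ell=O(\log k)$, and part 2 of Theorem 7 gives $n_j+n_j^\dagger=O(R^2\log\log k)$. ∎

**Remark 9 (standard local solvers).** Let $a_j$ be a form on the restrictions of $V$ to the elements of $Q_j(3R)$. Suppose that it agrees with $a$ whenever one argument lies in $V(Q_j(5R/2))$. Impedance conditions and PMLs at the artificial boundary are examples. Suppose also that its inf-sup constant in $\|\cdot\|_{Q_j(3R)}$ is at least $(\gamma'R)^{-1}$.

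Let $Y$ be the operator of Lemma 5 for a cutoff equal to $1$ on $Q_j(2R+1)$ and to $0$ outside $Q_j(5R/2-1)$, with Lipschitz constant $O(1/R)$. Following [12], define $G_jf$ by
$$a_j(G_jf,v)=f(Yv)\qquad\text{for all local }v.$$
Properties (G1) and (G2) are immediate. Also
$$a_j(G_jAu-Yu,v)=a(u,Yv)-a(Yu,v),$$
so (5) gives (G3) with $\beta\lesssim1+\gamma'$.

## 6. Proof of Theorem 2

Put $r=sD\ge1$. The dilated cube $\Omega_0$ has side $kb\ge10r$. So it contains $\gtrsim(kb/r)^3$ disjoint open cubes $P_i(5r)$ of half-side $5r$. Write $P_i(t)$ for the concentric cube of half-side $t$, and put $O_l=\bigcup_iP_i(lr)$.

*Step 1: a large space of local waves.* For each $\xi'\in\frac\pi r\mathbb Z^2$ with $|\xi'|\le1$, put
$$\xi=\big(\xi',\sqrt{1-|\xi'|^2}\big)$$
and choose a unit vector $e_\xi\perp\xi$. This gives $\gtrsim r^2$ plane waves $e_\xi e^{i\xi\cdot x}$, each solving $\operatorname{curl}\operatorname{curl}w=w$.

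These waves have distinct frequencies and period $2r$ in the first two variables. So they are $L^2$-orthogonal on $P_i(r)$ and on $P_i(5r)$. Any linear combination $w_i$ of them therefore satisfies
$$\|w_i\|_{H^{p+1}(P_i(5r))}\lesssim\|w_i\|_{L^2(P_i(r))}.$$

Take $\zeta_i\in C_c^\infty(P_i(5r))$ equal to $1$ on $P_i(4r)$, with uniformly bounded derivatives up to order $p+1$. The fields $w=\sum_i\zeta_iw_i$ form a space $W$ with
$$\dim W\gtrsim(kb)^3/r,\qquad\|w\|_{H^{p+1}}\lesssim|w|:=\|w\|_{L^2(O_1)}.$$

*Step 2: exact discrete solutions.* The standard interpolation estimate [24, Theorem 5.41] gives $\|w-r_hw\|\lesssim h^p|w|$. There is no boundary term, because $w$ vanishes near $\partial\Omega$.

Let $P$ be the orthogonal projection of $V$ onto $V(O_3)$. Put
$$g(v)=a(r_hw,Pv),\qquad u=r_hw-A^{-1}g .$$
Then $u$ depends linearly on $w$, and $f=Au$ vanishes on $V(O_3)$.

The field $Pv$ is supported in $O_4$, where $w$ solves the equation. So $a(w,Pv)=0$, and $\|g\|_*\lesssim h^p|w|$. Hence $\|u-w\|\lesssim\Lambda h^p|w|$, which is at most $|w|/2$ when $c$ is small. Consequently,
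$$\|u\|\lesssim|w|,\qquad\|u\|_{O_2}\ge\|u\|_{L^2(O_1)}\ge|w|/2.\tag{18}$$

*Step 3: avoiding the coarse correction.* The equations
$$M_c(AM_{\rm loc})^if=0,\qquad0\le i<s,$$
impose at most $sn$ linear conditions on $w$. The hypothesis on $n$ gives $sn<\dim W$. So some $w\ne0$ satisfies them, and $f\ne0$ by (18).

For this $f$, induction gives
$$(MA)^iMf=(M_{\rm loc}A)^iM_{\rm loc}f,\qquad0\le i<s.$$
Now $f$ vanishes on $V(O_2^{sD})$. Also, if $\|x\|_S=0$, then $Ax$ vanishes on $V(S)$. The range condition therefore shows, by induction, that the $i$-th vector above vanishes on the elements of $O_2^{(s-1-i)D}$.

So every $x$ in the Krylov space has $\|x\|_{O_2}=0$. By (18),
$$\|u-x\|\ge\|u\|_{O_2}\ge c_0\|u\|.\qquad∎$$

## 7. Homogeneous media and the proof of Corollary 3

We use the stability theorem of Hiptmair, Moiola and Perugia [26, Theorem 3.2], in scaled form.

**(HMP)** Let $G$ be a polyhedron of diameter $\lesssim R$, star-shaped with respect to a ball of radius $\gtrsim R$. Let $a_G$ be the Maxwell form on $G$, with constant positive scalar coefficients and an impedance condition on all of $\partial G$. If $f_0\in L^2(G)^3$ is divergence free and $a_G(E,\cdot)=\langle f_0,\cdot\rangle$, then
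$$\|\operatorname{curl}E\|_{L^2}+\|E\|_{L^2}\lesssim R\|f_0\|_{L^2}.$$

**Proposition 10.** Fix $k$, $H$ and $\mathcal T_\eta$. Then $\limsup_{h\to0}\gamma_j\le C$ in each of these cases:

1. $\Omega$ and the coefficients are as in Corollary 3.
2. $\overline{Q_j(4H)}\subset\Omega$, and $\varepsilon,\nu$ are positive scalar constants on this cube.

In case 1, $A$ is invertible for small $h$, and $\limsup_{h\to0}\Lambda\le Ck$.

*Proof.* Put $G=\Omega\cap Q_j(4R)$, a convex polyhedron. It contains a ball of radius $\gtrsim R$. This is clear in case 2. In case 1, $G$ contains $y+H(\Omega-y)$ for any $y\in\Omega\cap Q_j(R/2)$.

So (HMP) applies, with impedance parameter $1$. In this proof $\|\cdot\|_G$ denotes the continuous energy norm on $G$, with its boundary term on all of $\partial G$.

*The continuous estimate.* Suppose that $|a_G(w,v)|\le\rho\|v\|_G$ for all $v$. We claim that
$$\|w\|_G\lesssim R\rho.\tag{19}$$
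The form $a_G-i\langle\cdot,\cdot\rangle$ is uniformly coercive in modulus, as its real and imaginary parts show. So the solution $w_0$ of
$$a_G(w_0,v)-i\langle w_0,v\rangle=a_G(w,v)\qquad\text{for all }v$$
satisfies $\|w_0\|_G\lesssim\rho$.

Decompose $-iw_0=f_0+\nabla\varphi$ orthogonally in $L^2$, with $\varphi\in H_0^1(G)$ and $\operatorname{div}f_0=0$. Then $E=w-w_0+\varepsilon^{-1}\nabla\varphi$ solves $a_G(E,\cdot)=\langle f_0,\cdot\rangle$. Its volume norms are bounded by (HMP). Taking imaginary parts gives $\|E_T\|^2_{L^2(\partial G)}\le\|f_0\|_{L^2}\|E\|_{L^2}$. This proves (19).

*The discrete estimate.* Suppose that $w_h\in V(Q_j(2R))$, $\|w_h\|=1$ and $\|Aw_h\|_*\to\rho$ along a sequence $h\to0$. Pass to a weak limit $w$ in the energy space. It is supported in $\overline{Q_j(2R+1)}$.

Take $\zeta\in C_c^\infty(Q_j(4R))$ equal to $1$ on $Q_j(3R)$, with $|\zeta|+|\nabla\zeta|\lesssim1$. For smooth $v$ on $\overline G$, the interpolants $r_h(\zeta v)\in V$ converge strongly to $\zeta v$. Thus
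$$|a_G(w,v)|=|a(w,\zeta v)|\lesssim\rho\|v\|_G.$$
Smooth fields are dense in the energy space of $G$ [24, Theorem 3.54]. So (19) gives $\|w\|\lesssim R\rho$.

The operator $B$ is bounded, has finite rank and does not depend on $h$. Hence $Bw_h\to Bw$, and Lemma 4 gives
$$1\lesssim\rho+\|Bw\|_{L^2}\lesssim R\rho.$$
The adjoint estimate follows by complex conjugation. This bounds $\gamma_j$.

In case 1, take $H=1$. Then $V(Q_j(2R))=V$, and we obtain the bound on $\Lambda$. ∎

*Proof of Corollary 3.* The upper bound is Theorem 1(c) with $\beta=1$, together with Proposition 10.

For the lower bound, Proposition 10 gives $\Lambda(kh)^p\le c$ for small $h$. Fix a cube $\Omega_0\subset\Omega$ and an integer $s$ with $2^{-s}<c_0$. If $\|I-MA\|\le\frac12$, then for every $f$ the $s$-th stationary iterate has relative error below $c_0$. This iterate lies in the Krylov space of Theorem 2. Applying that theorem with $D=4H$ gives $\operatorname{rank}M_c\gtrsim k^2/H$. ∎

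**Piecewise homogeneous media.** Suppose that $\varepsilon,\nu$ are positive scalar constants on each piece of a fixed polyhedral partition, and that $\Lambda\le k^N$. Only $O(H^{-2})$ subdomains fail case 2 of Proposition 10. For small $h$, (2) therefore gives
$$n_0=O\big(k^2/H+k^2\log k\big).$$
For $H\le1/\log k$ this is again $O(k^2/H)$, even if the geometry traps rays.

## 8. The Helmholtz equation

Let $d\in\{2,3\}$ and let $V$ be the Lagrange space of degree $p$, vanishing on $\Gamma_D$. With scalar $\varepsilon$, consider
$$a(u,v)=\langle\nu\nabla u,\nabla v\rangle-k^2\langle\varepsilon u,v\rangle-ik\langle\lambda u,v\rangle_{\Gamma_I}$$
and the corresponding energy norm.

**Theorem 11.** Theorems 1, 2 and 7 and Corollary 3 hold for this problem. The quantities $k^3,k^2,(kH)^2,R^3,R^2,b^3$ are replaced by $k^d,k^{d-1},(kH)^{d-1},R^d,R^{d-1},b^d$. In particular, the optimal coarse dimension for the model problem has order $k^{d-1}/H$.

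*Proof.* Let $Bu$ be the mean of $u$ on each $T\in\mathcal T_\eta$. Then (3) is immediate. In the dilated variables,
$$\|u\|_{L^2}\le\|Bu\|_{L^2}+C\eta\|\nabla u\|_{L^2},\qquad\operatorname{Re}a(u,u)\ge c\|\nabla u\|_{L^2}^2-C\|u\|_{L^2}^2.$$
For small $\kappa$, these bound the volume terms of $\|u\|^2$ by $C(\|Au\|_*\|u\|+\|Bu\|_{L^2}^2)$. The imaginary part of $a(u,u)$ then bounds the boundary term. This proves Lemma 4.

The proof of Lemma 5 applies to nodal interpolation. Lemma 6 and Sections 4 and 5 use only these two lemmas, (3), and the volumes of cubes and shells.

In Section 6, use scalar plane waves with $\xi'\in\frac\pi r\mathbb Z^{d-1}$. In Section 7, omit the gradient term $\nabla\varphi$. Replace (HMP) by the scalar impedance estimate $\|\nabla E\|_{L^2}+\|E\|_{L^2}\lesssim R\|f_0\|_{L^2}$ for convex domains [27]. ∎

## 9. Scope

The constants depend on the coefficient contrast, and the overlap is proportional to $H$. The results concern the convergence rate and the size of the coarse problem. That problem is solved exactly, and we do not bound the condition number of its matrix.

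Theorem 1 needs no pollution condition on $h$. The threshold on $h$ in Proposition 10, and hence in Corollary 3, is not explicit. We do not know whether the logarithm in Theorem 1(b) is necessary for general rough media.

## References

1. P. Lu, X. Xu, B. Zheng, J. Zou, *Two-level hybrid Schwarz preconditioners for the Helmholtz equation with high wave number*, arXiv, August 2024.
2. J. Gopalakrishnan, J. E. Pasciak, *Overlapping Schwarz preconditioners for indefinite time harmonic Maxwell equations*, Math. Comp. 72 (2003).
3. M. Bonazzoli, V. Dolean, I. G. Graham, E. A. Spence, P.-H. Tournier, *Domain decomposition preconditioning for the high-frequency time-harmonic Maxwell equations with absorption*, Math. Comp. 88 (2019).
4. Z. Li, Q. Hu, *A hybrid two-level weighted Schwarz method for time-harmonic Maxwell equations*, arXiv:2501.18305.
5. S. Fu, S. Gong, G. Li, Y. Wang, *Discrete edge multiscale space based hybrid Schwarz preconditioner for high-frequency Helmholtz problems*, arXiv:2610.19354.
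6. B. Verfürth, *Numerical homogenization for indefinite H(curl)-problems*, arXiv:1710.03123.
7. C. Ma, *A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs*, Found. Comput. Math. 26 (2026).
8. Y. Wang, W. T. Leung, G. Li, *Numerical homogenization for indefinite time-harmonic Maxwell equations*, arXiv:2604.22502.
9. L. Cen, S. Gong, E. A. Spence, Y. Yu, *Convergence of parallel overlapping domain decomposition methods with impedance boundary conditions for time-harmonic Maxwell equations in heterogeneous media*, arXiv:2606.04982.
10. Q. Hu, Z. Li, *A novel coarse space applying to the weighted Schwarz method for Helmholtz equations*, arXiv, 2024.
11. C. Ma, C. Alber, R. Scheichl, Y. Zhang, *Two-level restricted additive Schwarz preconditioner based on multiscale spectral generalized FEM for heterogeneous Helmholtz problems*, arXiv:2409.06533.
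12. J. Galkowski, E. A. Spence, *Convergence theory for two-level hybrid Schwarz preconditioners for high-frequency Helmholtz problems*, arXiv:2501.11060.
13. J. Galkowski, E. A. Spence, P.-H. Tournier, *Two-level hybrid Schwarz preconditioners with preasymptotic piecewise-polynomial coarse spaces for the high-frequency Helmholtz equation*, arXiv:2610.11774.
14. S. Fu, S. Gong, G. Li, Y. Liao, *Robust edge multiscale space based hybrid Schwarz preconditioner for high-frequency Helmholtz problems*, arXiv:2610.41095.
15. T. Chaumont-Frelet, V. Dolean, M. Fry, I. G. Graham, M. Langer, *Spectral coarse spaces based on indefinite operators: the $H_k$-GenEO method*, arXiv:2605.31552.
16. Y. Xie, Y. Yu, S. Gong, I. G. Graham, C.-S. Zhang, *Massively parallel Schwarz methods for the high-frequency Helmholtz equation with O(k) convergence*, arXiv:2611.01075.
17. M. Hauck, C. Ma, D. Peterseim, *Local approximation of A-harmonic functions and the super-localization conjecture*, arXiv:2610.25230.
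18. P. Li, J. Wang, *Counting dimensions of L-harmonic functions*, Ann. of Math. 152 (2000).
19. B. Engquist, H. Zhao, *Approximate separability of the Green's function of the Helmholtz equation in the high frequency limit*, Comm. Pure Appl. Math. 71 (2018).
20. I. Babuška, R. Lipton, *Optimal local approximation spaces for generalized finite element methods with application to multiscale problems*, Multiscale Model. Simul. 9 (2011).
21. R. Kornhuber, D. Peterseim, H. Yserentant, *An analysis of a class of variational multiscale methods based on subspace decomposition*, Math. Comp. 87 (2018).
22. A. Målqvist, D. Peterseim, *Localization of elliptic multiscale problems*, Math. Comp. 83 (2014); D. Peterseim, *Eliminating the pollution effect in Helmholtz problems by local subscale correction*, Math. Comp. 86 (2017).
23. J. Schöberl, *A posteriori error estimates for Maxwell equations*, Math. Comp. 77 (2008), 633–649.
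24. P. Monk, *Finite Element Methods for Maxwell's Equations*, Oxford University Press, 2003.
25. R. Hiptmair, *Finite elements in computational electromagnetism*, Acta Numer. 11 (2002).
26. R. Hiptmair, A. Moiola, I. Perugia, *Stability results for the time-harmonic Maxwell equations with impedance boundary conditions*, Math. Models Methods Appl. Sci. 21 (2011).
27. J. M. Melenk, *On Generalized Finite Element Methods*, PhD thesis, University of Maryland, 1995, §8.1; P. Cummings, X. Feng, *Sharp regularity coefficient estimates for complex-valued acoustic and elastic Helmholtz equations*, Math. Models Methods Appl. Sci. 16 (2006).
28. Z. Cai, T. A. Manteuffel, S. F. McCormick, J. Ruge, *First-order system LL\* (FOSLL\*): scalar elliptic partial differential equations*, SIAM J. Numer. Anal. 39 (2001).
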